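\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewenvironment{proof}{\par\noindent\textbf{Proof.}}{\par\noindent\textbf{Q.E.D.}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chim}{\chi_{\mathrm m}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Lim}{Lim}

\title{Forbidden distances in $\ell_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study colourings of $\ell_p^n$ in which prescribed distances never occur within a colour class, with no regularity assumed of the classes. For every $1<p<\infty$ and $n\geq 3$, we prove that $k$ forbidden distances can force exponentially many colours. More precisely, the logarithm of the largest number of colours needed has order $nk$. This answers the $\ell_p$ form of a question of Erd\H{o}s in these dimensions; for $p\neq 2$ the previous lower bounds were polynomial in $k$. We also show that every finite colouring of $\ell_p^3$ has a class containing all sufficiently large distances. Both results come from a comparison theorem: for any set of forbidden distances, the measurable chromatic number of $\ell_p^{n-1}$ is at most the ordinary chromatic number of $\ell_p^{n}$. The proof uses no rotations. It rests on the fact that raising to the power $p$ respects multiplication and destroys additive quadruples.

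For rational $p>1$ we also obtain a result in the plane. By the circle method and a $2$-adic construction, we prove that every finite colouring of $\ell_p^2$ has two points of the same colour at an odd distance.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite-dimensional real normed space and let $D\subseteq(0,\infty)$. A subset of $X$ is \emph{$D$-avoiding} if no distance between two of its points lies in $D$. We write $\chi(X,D)$ for the least number of $D$-avoiding sets that cover $X$, and put $\chi(X,D)=\infty$ if finitely many do not suffice. Two related quantities are the independence ratio
\begin{align*}
\alpha(X,D)=\inf_{\substack{V\subseteq X\\ 0<|V|<\infty}}\max\left\{\frac{|A|}{|V|}: A\subseteq V\text{ is $D$-avoiding}\right\}
\end{align*}
and the chromatic number with $k$ forbidden distances
\begin{align*}
\overline\chi(X,k)=\max_{|D|=k}\chi(X,D).
\end{align*}
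Erd\H{o}s \cite{Erd85} asked whether $\overline\chi(X,k)$ grows exponentially with $k$ when $X$ is Euclidean. Our first theorem settles this question for the spaces $\ell_p^n$ of dimension at least three, where $\|x\|^p=|x_1|^p+\dots+|x_n|^p$. No arithmetic condition is placed on $p$.

\begin{theorem}[Exponential growth]\label{growth}
Let $1<p<\infty$, $n\geq3$ and $k\geq1$. Then
\begin{align*}
\overline\chi(\ell_p^n,k)\geq\alpha(\ell_p^{n-1},\{1\})^{-k}\geq 3^k.
\end{align*}
Consequently $\overline\chi(\ell_p^n,k)\geq(1.207-o(1))^{nk}$ as $n\to\infty$, uniformly in $p$ and $k$, and
\begin{align*}
\log\overline\chi(\ell_p^n,k)\asymp nk
\end{align*}
with absolute implied constants.
\end{theorem}

Our asymptotic notation is fixed in Section \ref{notation}.

The upper bound in the last statement is known. Kupavskii \cite{Kup11} proved that $\chi(X,\{1\})\leq(4+o(1))^n$ uniformly over spaces of dimension $n$, and a product of $k$ colourings gives
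\begin{align}\label{upper}
\overline\chi(X,k)\leq(4+o(1))^{nk}.
\end{align}
From below, Berdnikov \cite{Ber17} obtained estimates of the shape $\overline\chi(\ell_p^n,k)\geq(Bk)^{Cn}$. We know of no earlier bound that is superpolynomial in $k$ for any $p\neq2$ and any fixed $n$. In the Euclidean case, Bukh \cite{Buk08} proved exponential growth for measurable colourings, and Davies \cite{Dav26} recently removed the measurability assumption for $n\geq4$.

Furstenberg, Katznelson and Weiss \cite{FKW90} showed that a measurable set of positive upper density in the Euclidean plane contains all large distances. Kolountzakis \cite{Kol04} extended this to norms whose unit ball is not a polytope. The proof of Theorem \ref{growth} gives a version for arbitrary colourings.

\begin{corollary}[Large and small distances]\label{large}
Let $1<p<\infty$ and $n\geq3$. In every finite colouring of $\ell_p^n$, some colour class contains all sufficiently large and all sufficiently small distances.
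\end{corollary}

Neither statement survives at $p=1$ or $p=\infty$. The line can be coloured with $k+1$ colours so as to avoid $k$ given distances, and with two colours so as to avoid all odd distances. Colouring each coordinate gives the bounds $(k+1)^n$ and $2^n$ for $\ell_\infty^n$, and $\ell_1^n$ embeds isometrically in $\ell_\infty^{2^{n-1}}$. Strict convexity is not enough either. Alon, Buci\'c and Sauermann \cite[Theorem 6.1]{ABS25} showed that, for a comeagre set of norms on $\R^n$, all odd distances can be avoided with $2^n$ colours. For such typical norms, $2n$ colours suffice to avoid the distance $1$ \cite{ABD26}.

We deduce Theorem \ref{growth} and Corollary \ref{large} from a comparison between arbitrary and measurable colourings. Define $\chim(X,D)$ in the same way as $\chi(X,D)$, but using only Lebesgue measurable sets. Let $m(X,D)$ be the supremum of the upper densities of measurable $D$-avoiding sets. Write $X\oplus_p\R$ for $X\times\R$ with the norm $(\|x\|^p+|t|^p)^{1/p}$.

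\begin{theorem}[Measurability at the cost of one dimension]\label{transfer}
Let $1<p<\infty$ and let $E$ be any non-zero finite-dimensional normed space. Put $X=E\oplus_p\R$ and $Y=X\oplus_p\R$. Then for every $D\subseteq(0,\infty)$,
\begin{align*}
\chim(X,D)\leq\chi(Y,D)\qquad\text{and}\qquad m(X,D)\geq\alpha(Y,D).
\end{align*}
\end{theorem}

Taking $E=\ell_p^{n-1}$, we find that the two chromatic numbers interlace:
\begin{align}\label{interlace}
\chi(\ell_p^n,D)\leq\chim(\ell_p^n,D)\leq\chi(\ell_p^{n+1},D)\qquad(n\geq2).
\end{align}
So every lower bound for measurable colourings of $\ell_p^n$ holds for all colourings of $\ell_p^{n+1}$, and the two sequences have the same exponential rate of growth.

Sz\'ekely \cite{Sze84} conjectured that $\chi$ and $\chim$ can differ for Euclidean spaces. Davies \cite{Dav26} showed that they agree when $n\geq4$ and $D$ is a finite set of numbers with rational squares. The Euclidean plane and Euclidean three-space are treated in \cite{Ope26} and \cite{KKV26}, and the hyperbolic plane in \cite{Vor26}. In each of these spaces the isometries fixing a point act transitively on the spheres around it. When $p\neq2$, the space $\ell_p^n$ has only finitely many linear isometries, and a different source of averaging has to be found.

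Theorem \ref{transfer} says nothing about arbitrary colourings of a plane. There we can answer Rosenfeld's odd distance problem whenever the exponent is rational.

\begin{theorem}[Odd distances in the plane]\label{odd}
Let $p>1$ be rational and let $D$ be the set of odd positive integers. Then $\alpha(\ell_p^2,D)=0$. In particular, every finite colouring of $\ell_p^2$ has two points of the same colour at an odd distance.
\end{theorem}

The case $p=2$ is a theorem of Davies \cite{Dav24}. As we saw above, four colours suffice when $p=1$ and for a typical norm on the plane.

\subsection{Outline of the paper}

Section \ref{preliminaries} replaces a colouring by a translation-invariant random colouring of a countable dense subgroup. Its spectral measure lives on the characters of that subgroup, and the part carried by the continuous characters describes a measurable colouring. To our knowledge this strategy originates in \cite{Ope26}, where rotations are used to dispose of the discontinuous characters. Our task is to dispose of them without rotations.

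Section \ref{powers} supplies the tool for this. If $\theta$ is a discontinuous additive character of a suitable subfield of $\R$, then on average over $\sigma$ the function $a\mapsto\theta(a^p\sigma)$ correlates with no additive character (Theorem \ref{decorrelation}).

Theorem \ref{transfer} is proved in Section \ref{proof-transfer}. We embed $X$ in $Y$ by
\begin{align*}
(v,x)\mapsto\bigl(v,\;xs^{1/p},\;x(1+w-s)^{1/p}\bigr),
\end{align*}
where $w$ is small and $s$ is random. The norm of the image is $(\|v\|^p+(1+w)|x|^p)^{1/p}$, whatever the value of $s$. A small dilation of $v$ by $\lambda$ can therefore be compensated by taking $w$ proportional to $1-\lambda^p$. The average over $s$ is a convolution, so its dependence on $w$ is through a superposition of additive characters. By Theorem \ref{decorrelation}, only the continuous ones matter, and these barely change when $w$ is small. We are then free to average over $\lambda$, which removes the characters that are discontinuous along $v$. Varying $x$ and the direction of $v$ removes the rest.

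In Section \ref{proof-growth} we combine Theorem \ref{transfer} with an $\ell_p$ version of Bukh's product inequality. Section \ref{rational} contains the proof of Theorem \ref{odd}, and is independent of Sections \ref{powers}--\ref{proof-growth}.

\subsection{Further questions}

Our arguments leave the following points open.

\begin{enumerate}[(1)]
\item (Equality) Is $\chi(\ell_p^n,D)=\chim(\ell_p^n,D)$? The loss of a dimension in (\ref{interlace}) comes from merging two coordinates into one, and we do not see how to separate them again.
\item (Growth in the plane) Is $\overline\chi(\ell_p^2,k)$ exponential in $k$ when $p\neq2$?
\item (Irrational exponents) Does Theorem \ref{odd} hold for irrational $p$? Our proof needs many integers whose $p$-th powers are integers.
\end{enumerate}

\subsection{Notation and conventions}\label{notation}

The symbols $O$ and $o$ have their usual meanings, and $f\asymp g$ means $f=O(g)$ and $g=O(f)$. The average over a finite set $S$ is written $\E_{s\in S}$. We write $\{x\}$ for the fractional part of $x$, $\|x\|_{\R/\Z}$ for its distance to $\Z$, and $e(x)=e^{2\pi i x}$. Each normed space is identified with some $\R^n$. Lebesgue measure is denoted by $\vol$, cubes have sides parallel to the axes, and upper density is taken along $[-R,R]^n$.

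We fix a non-principal ultrafilter on the positive integers and write $\Lim$ for limits along it. These exist for every sequence in a compact Hausdorff space. We interchange limits and integrals only for ordinary limits and upper limits.

\section{Preliminaries}\label{preliminaries}

\subsection{Measurable avoiding sets}

Let $X$ have dimension $n$. By the pigeonhole principle, and by averaging over the translates of a finite set, we have
\begin{align}\label{trivial}
\chi(X,D)\geq\alpha(X,D)^{-1}\qquad\text{and}\qquad m(X,D)\leq\alpha(X,D).
\end{align}
Suppose that $D$ is bounded, and that $A$ is a measurable $D$-avoiding subset of a cube of side $L$. Repeating $A$ periodically, with wide enough gaps between the cubes, gives another $D$-avoiding set. Hence
\begin{align}\label{cube}
\vol(A)\leq m(X,D)(L+L_0)^n,
\end{align}
where $L_0$ depends only on $X$ and $D$.

The next lemma is an instance of translation-invariant lifting \cite{II67}.

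\begin{lemma}[Removing null sets]\label{null}
Let $A_1,\dots,A_K\subseteq X$ be measurable, with $\vol(A_i\cap(A_i-u))=0$ whenever $\|u\|\in D$. Then there are $D$-avoiding sets $A_i'$ that differ from the $A_i$ by null sets. If the $A_i$ cover almost all of $X$, then the $A_i'$ cover $X$.
\end{lemma}
\begin{proof}
The measurable sets of Lebesgue density one at the origin form a filter in the Boolean algebra of measurable sets. Extend it to an ultrafilter $\mathcal U$, which contains no null set, and put $A_i'=\{x:A_i-x\in\mathcal U\}$. By the Lebesgue density theorem, $A_i'$ differs from $A_i$ by a null set. If $x$ and $x+u$ lie in $A_i'$, then $(A_i\cap(A_i-u))-x\in\mathcal U$, so $\|u\|\notin D$. If the union of the $A_i$ has null complement, then for each $x$ one of the sets $A_i-x$ lies in $\mathcal U$.
\end{proof}

\subsection{Stationary colourings}

Let $G$ be a countable abelian group. We write $\widehat G$ for the compact group of all homomorphisms from $G$ to the unit circle. A \emph{stationary $K$-colouring} of $G$ is a translation-invariant Borel probability measure $P$ on the space of maps $c:G\to\{0,1,\dots,K\}$. The value $0$ marks uncoloured points. The \emph{correlation function} of $P$ is
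\begin{align*}
\phi(z)=P\bigl(c(0)=c(z)\neq0\bigr)\in[0,1],
\end{align*}
and its \emph{density} is $\phi(0)$. The function $\phi$ is positive definite, so
\begin{align*}
\phi(z)=\int_{\widehat G}\xi(z)\,d\nu(\xi)
\end{align*}
for a positive measure $\nu$ of mass at most $1$, the \emph{spectral measure} of $P$.

Stationary colourings can be averaged, and they form a compact set in the weak topology. They can also be pulled back along a homomorphism $\pi:G'\to G$, by taking the law of $c\circ\pi$. The correlation function is averaged, passed to the limit, or composed with $\pi$ accordingly. In particular, these operations preserve the class of stationary colourings of a given density.

\begin{lemma}[Correspondence]\label{correspondence}
Let $G$ be a countable subgroup of $X$. There is a stationary $1$-colouring of $G$ of density at least $\alpha(X,D)$ such that $\phi(z)=0$ whenever $\|z\|\in D$. If $\chi(X,D)\leq K$, there is also a stationary $K$-colouring of density $1$ with this property.
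\end{lemma}
\begin{proof}
Take a F{\o}lner sequence $(V_j)$ in $G$. For the first statement, let $c_j$ be the indicator function of a largest $D$-avoiding subset of $V_j$. For the second, let every $c_j$ be one fixed colouring of $G$ by $K$ sets that are $D$-avoiding. Any weak limit of the laws of $c_j(x+\cdot)$, with $x$ uniform in $V_j$, is as required.
\end{proof}

Suppose now that $G$ is a countable dense subgroup of $X$. We call $\xi\in\widehat G$ \emph{continuous} if it is continuous for the topology of $X$, in which case it extends uniquely to $X$. The set $\mathcal C$ of continuous characters is $\sigma$-compact, hence Borel.

\begin{lemma}[The continuous part]\label{continuous-part}
Let $P$ be a stationary $K$-colouring of $G$ with density $\delta$ and spectral measure $\nu$. Suppose that
\begin{align}\label{goal}
\int_{\mathcal C}\xi(u)\,d\nu(\xi)=0\qquad\text{for all $u\in X$ with $\|u\|\in D$.}
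\end{align}
Then there are $K$ measurable $D$-avoiding subsets of $X$ whose union has upper density at least $\delta$. If $\delta=1$, they can be chosen to cover $X$.
\end{lemma}
\begin{proof}
Let $T_z$ be the translation operators on $L^2(P)$, and let $H$ be their spectral subspace for $\mathcal C$. We claim that $f\in H$ if and only if $\|T_zf-f\|_2\to0$ as $z\to0$. One direction is dominated convergence. For the other, $z\mapsto\langle T_zf,f\rangle$ extends to a continuous positive definite function on $X$, so by Bochner's theorem the spectral measure of $f$ is carried by $\mathcal C$.

It follows that $H$ contains the constants, is closed under conjugation, and contains the positive part of each of its real elements. Let $\Pi$ be the orthogonal projection onto $H$. If $g\geq0$, then $(\Pi g)^+$ is at least as close to $g$ as $\Pi g$ is, so $\Pi g\geq0$. The functions $f_i=\Pi\mathbf 1_{c(0)=i}$, for $0\leq i\leq K$, are therefore non-negative with sum $1$, and $f_0$ has mean $1-\delta$.

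The action on $H$ extends continuously to $X$, and the integral in (\ref{goal}) equals $\sum_{i=1}^K\langle T_uf_i,f_i\rangle$. Each term is non-negative, so each vanishes when $\|u\|\in D$. Choose jointly measurable functions $f_i(x,c)$ representing the continuous maps $x\mapsto T_xf_i$, and a countable dense subset $U$ of $\{u:\|u\|\in D\}$. By Fubini's theorem, almost every $c$ has the following property. For almost every $x$, the numbers $f_i(x,c)$ are non-negative with sum $1$, and
\begin{align*}
f_i(x,c)f_i(x+u,c)=0\qquad(1\leq i\leq K,\ u\in U).
\end{align*}
By Fatou's lemma we can fix such a $c$ for which the averages of $1-f_0(\cdot,c)$ over $[-R,R]^n$ have upper limit at least $\delta$. If $\delta=1$, we can also require that $f_0(\cdot,c)=0$ almost everywhere.

Put $A_i=\{x:f_i(x,c)>0\}$ for $1\leq i\leq K$. The indicator function of their union is almost everywhere at least $1-f_0(\cdot,c)$. We have $\vol(A_i\cap(A_i-u))=0$ for $u\in U$, and hence whenever $\|u\|\in D$, by continuity of translation in $L^1_{\mathrm{loc}}$. Now apply Lemma \ref{null}.
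\end{proof}

\section{Characters and $p$-th powers}\label{powers}

Throughout this section $1<p<\infty$, and $F$ is a countable subfield of $\R$, of infinite degree over $\Q$, which contains $x^p$ and $x^{1/p}$ for every positive $x\in F$. Characters of $F$ are always additive. We first construct sets over which to average.

\begin{lemma}[Averaging sets]\label{sets}
There are finite sets $S_j\subseteq F\cap[0,1)$ with the following properties as $j\to\infty$.
\begin{enumerate}[(a)]
\item Their images in $F/\Z$ form a F{\o}lner sequence.
\item They become equidistributed in $[0,1)$.
\item $|S_j-S_j|=o(|S_j|^2)$.
\item $\E_{s\in S_j}\theta(bs)\to0$ for each discontinuous $\theta\in\widehat F$ and each non-zero $b\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $1,e_1,e_2,\dots$ be a basis of $F$ over $\Q$. Let $S_j$ consist of the fractional parts of the numbers
\begin{align*}
\frac{n_0+n_1e_1+\dots+n_je_j}{j!},\qquad 0\leq n_0<j!,\quad 0\leq n_1,\dots,n_j<j\cdot j!,
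\end{align*}
where the $n_i$ are integers. Translation by a fixed element of $F/\Z$ moves a proportion $O(1/j)$ of this set outside it, which gives (a). Every weak limit of the uniform measures on the $S_j$, viewed in $\R/\Z$, is then invariant under a dense subgroup. This gives (b). The image of $S_j-S_j$ in $F/\Z$ has at most $2^j|S_j|$ elements, each with at most two representatives in $(-1,1)$. Since $|S_j|\geq j!$, we obtain (c).

For (d), the character $s\mapsto\theta(bs)$ is discontinuous. So for some $\eps>0$ there are arbitrarily small positive $w\in F$ with $|\theta(bw)-1|\geq\eps$. By (a) and (b), the real number $s+w$ lies in $S_j$ for all but a proportion $w+o(1)$ of the $s\in S_j$. Therefore
\begin{align*}
\eps\,|\E_{s\in S_j}\theta(bs)|\leq|\E_{s\in S_j}\theta(b(s+w))-\E_{s\in S_j}\theta(bs)|\leq2w+o(1).
\end{align*}
Let $j\to\infty$ and then $w\to0$.
\end{proof}

For positive integers $l$ and $j$ we put
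\begin{align*}
I_{l,j}=\{1-s/l:s\in S_j\}\subseteq F\cap(1-1/l,1].
\end{align*}
Parts (b) and (d) show that, for every $\theta\in\widehat F$,
\begin{align}\label{detect}
\lim_{l\to\infty}\lim_{j\to\infty}\E_{a\in I_{l,j}}\theta(a)=
\begin{cases}\theta(1)&\text{if $\theta$ is continuous,}\\0&\text{otherwise.}\end{cases}
\end{align}

The following estimate is the only step in the proof of Theorem \ref{transfer} that fails for $p=1$. It is important that the supremum lies inside the average over $\sigma$.

\begin{theorem}[Decorrelation]\label{decorrelation}
Let $C$ be a non-empty finite set of positive elements of $F$, let $\theta\in\widehat F$ be discontinuous, and let $l\geq1$. Then
\begin{align*}
\limsup_{j\to\infty}\ \E_{\sigma\in I_{l,j}}\ \sup_{h\in\widehat F}\bigl|\E_{a\in C}\,h(a)\theta(a^p\sigma)\bigr|\leq\left(\frac{2|C-C|}{|C|^2}\right)^{1/4}.
\end{align*}
\end{theorem}
\begin{proof}
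Put $y_a=h(a)\theta(a^p\sigma)$. Group the terms of $|\sum_ay_a|^2=\sum_{a_1,a_2}y_{a_1}\overline{y_{a_2}}$ by the value of $a_1-a_2$, and apply the Cauchy--Schwarz inequality. This gives
\begin{align}\label{fourth}
|\E_{a\in C}\,y_a|^4\leq\frac{|C-C|}{|C|^4}\sum_{\substack{a_1,\dots,a_4\in C\\a_1-a_2=a_3-a_4}}\theta\bigl((a_1^p-a_2^p-a_3^p+a_4^p)\sigma\bigr).
\end{align}
The character $h$ has cancelled, so (\ref{fourth}) also bounds the supremum over $h$.

For $d\neq0$ the function $t\mapsto(t+d)^p-t^p$ is strictly monotone where $t$ and $t+d$ are positive. So the coefficient of $\sigma$ in (\ref{fourth}) vanishes only if $a_1=a_2$ or $a_2=a_4$, which accounts for at most $2|C|^2$ terms. By Lemma \ref{sets}(d), the average of any other term over $\sigma\in I_{l,j}$ tends to zero. H\"older's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{transfer}}\label{proof-transfer}

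Identify $E$ with $\R^d$, where $d\geq1$, so that $X=\R^{d+1}$ and $Y=\R^{d+2}$. Choose $F$ as in Section \ref{powers}, in such a way that $D\cap F$ is dense in $D$ and $\|v\|\in F$ for all $v\in F^d$. This only requires closing a countable set under finitely many operations.

Let $P$ be one of the stationary colourings of $F^{d+2}\subseteq Y$ given by Lemma \ref{correspondence}, with correlation function $\phi$ and spectral measure $\nu$. By Lemma \ref{continuous-part}, both inequalities of Theorem \ref{transfer} follow from the next statement.

\begin{theorem}[Removing the discontinuous spectrum]\label{removal}
There is a stationary colouring $P''$ of $F^{d+1}\subseteq X$, with the same number of colours and the same density as $P$, whose spectral measure satisfies (\ref{goal}).
\end{theorem}

We build $P''$ in three stages, each consisting of pullbacks, averages and limits. For $w\in F$, pull $P$ back along the homomorphism
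\begin{align*}
F^d\times F\to F^{d+2},\qquad(v,x)\mapsto\bigl(v,\,xs^{1/p},\,x\{w-s\}^{1/p}\bigr),
\end{align*}
average over $s\in S_j$, and apply $\Lim_j$. Call the result $P_w$. Next let $P'=\Lim_l\Lim_j\E_{s\in S_j}P_{s/l}$. Finally, pull $P'$ back along $(v,x)\mapsto(\sigma^{1/p}v,x)$, average over $\sigma\in I_{l,j}$, and apply $\Lim_l\Lim_j$ to obtain $P''$. All of these have the same density as $P$. Their correlation functions are
\begin{align}
\phi_w(v,x)&=\Lim_j\E_{s\in S_j}\,\phi\bigl(v,xs^{1/p},x\{w-s\}^{1/p}\bigr),\label{phiw}\\
\phi'(v,x)&=\Lim_l\Lim_j\E_{s\in S_j}\,\phi_{s/l}(v,x),\label{phi1}\\
\phi''(v,x)&=\Lim_l\Lim_j\E_{\sigma\in I_{l,j}}\,\phi'(\sigma^{1/p}v,x).\label{phi2}
\end{align}

If $0\leq w<s<1$, then $s+\{w-s\}=1+w$. Since $\phi$ vanishes on vectors with norm in $D$, Lemma \ref{sets}(b) shows that
\begin{align}\label{small}
\phi_w(v,x)\leq w\qquad\text{if $w\geq0$ and }\bigl(\|v\|^p+(1+w)|x|^p\bigr)^{1/p}\in D.
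\end{align}
To compare $\phi_w$ with $\phi'$, we describe its dependence on $w$. Characters of $F/\Z$ are regarded as characters of $F$.

\begin{lemma}[Fourier expansion in $w$]\label{expansion}
For each $x\in F$ there is a complex measure $\mu_x$ on $\widehat{F^d}\times\widehat{F/\Z}$, of total variation at most $1$, such that for all $v\in F^d$ and $w\in F$,
\begin{align}\label{mu}
\phi_w(v,x)=\int h(v)\theta(w)\,d\mu_x(h,\theta),\qquad
\phi'(v,x)=\int_{\theta\text{ continuous}}h(v)\,d\mu_x(h,\theta).
\end{align}
\end{lemma}
\begin{proof}
Write a character of $F^{d+2}$ as $\xi=(h,f,g)$, with $h\in\widehat{F^d}$ and $f,g\in\widehat F$. Regard $S_j$ as a subset of $F/\Z$. For $\theta\in\widehat{F/\Z}$ put
\begin{align*}
A_j(\xi,\theta)=\sum_{s\in S_j}f(x\{s\}^{1/p})\overline{\theta(s)},\qquad
B_j(\xi,\theta)=\sum_{t\in-S_j}g(x\{t\}^{1/p})\overline{\theta(t)}.
\end{align*}
Let $d\theta$ be the Haar probability measure, and let $\mu_{x,j}$ be the image of $|S_j|^{-1}A_jB_j\,d\theta\,d\nu(\xi)$ under $(\xi,\theta)\mapsto(h,\theta)$. By the Cauchy--Schwarz inequality and Parseval's identity, $\int|A_jB_j|\,d\theta\leq|S_j|$. So $\mu_{x,j}$ has total variation at most $1$. By orthogonality,
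\begin{align*}
\int h(v)\theta(w)\,d\mu_{x,j}=\E_{s\in S_j}\,\mathbf 1_{S_j}(s-w)\,\phi\bigl(v,x\{s\}^{1/p},x\{w-s\}^{1/p}\bigr).
\end{align*}
By Lemma \ref{sets}(a), dropping the indicator function changes this by $o(1)$. The weak-$*$ limit $\mu_x=\Lim_j\mu_{x,j}$ therefore satisfies the first identity in (\ref{mu}).

As $j\to\infty$ and then $l\to\infty$, the average $\E_{s\in S_j}\theta(s/l)$ tends to $1$ if $\theta$ is continuous and to $0$ otherwise. The second identity now follows from (\ref{phi1}) and dominated convergence.
\end{proof}

Call $(v,x)\in F^d\times F$ \emph{admissible} if $v\neq0$, $x>0$, and its norm in $X$ lies in $D$. The next lemma says that $\phi''$ remains small, on average, when $v$ is dilated and $x$ is left alone.

\begin{lemma}[Freedom to dilate]\label{dilate}
If $(v,x)$ is admissible, then
\begin{align*}
\lim_{L\to\infty}\limsup_{J\to\infty}\ \E_{a\in I_{L,J}}\,\phi''(av,x)=0.
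\end{align*}
\end{lemma}
\begin{proof}
Put $b=\|v\|^p/x^p$, a positive element of $F$. Fix $L$ and $J$, and write $C=I_{L,J}$ and $\tau=b(p+1)/L$. For $a\in C$ and $\sigma\in I_{l,j}$ with $l\geq L$, let
\begin{align*}
\lambda=a\sigma^{1/p},\qquad w=b(1-a^p\sigma).
\end{align*}
Then $0\leq w\leq\tau$ and $\|\lambda v\|^p+(1+w)x^p=\|v\|^p+x^p$. So $\phi_w(\lambda v,x)\leq\tau$ by (\ref{small}). Define
\begin{align*}
\omega(\tau)=\int_{\theta\text{ continuous}}\ \sup_{t\in F\cap[0,\tau]}|\theta(t)-1|\,d|\mu_x|,
\end{align*}
which tends to $0$ with $\tau$ by dominated convergence. Subtracting the two identities in (\ref{mu}) gives
\begin{align}\label{compare}
\phi'(\lambda v,x)\leq\tau+\omega(\tau)-\operatorname{Re}\int_{\theta\text{ discontinuous}}h(a\sigma^{1/p}v)\,\theta(b)\,\theta(-ba^p\sigma)\,d\mu_x.
\end{align}

Average (\ref{compare}) over $a\in C$ and $\sigma\in I_{l,j}$. For fixed $h$ and $\sigma$, the map $a\mapsto h(a\sigma^{1/p}v)$ is a character of $F$. So the last term contributes at most
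\begin{align*}
\int_{\theta\text{ discontinuous}}\E_{\sigma\in I_{l,j}}\sup_{h_1\in\widehat F}\bigl|\E_{a\in C}\,h_1(a)\theta(-ba^p\sigma)\bigr|\,d|\mu_x|.
\end{align*}
The measure $\mu_x$ does not depend on $j$. We may therefore let $j\to\infty$ using Fatou's lemma, and apply Theorem \ref{decorrelation} to the discontinuous character $t\mapsto\theta(-bt)$. The resulting bound holds for every $l\geq L$, so (\ref{phi2}) yields
\begin{align*}
0\leq\E_{a\in I_{L,J}}\,\phi''(av,x)\leq\tau+\omega(\tau)+\left(\frac{2|S_J-S_J|}{|S_J|^2}\right)^{1/4}.
\end{align*}
Let $J\to\infty$, using Lemma \ref{sets}(c), and then let $L\to\infty$.
\end{proof}

We can now prove Theorem \ref{removal}. Let $\nu''$ be the spectral measure of $P''$. For non-zero $v\in F^d$, let $Z(v)$ be the set of characters $\xi$ of $F^{d+1}$ for which $a\mapsto\xi(av,0)$ is continuous on $F$. Let $Z_0$ be the set of those for which $a\mapsto\xi(0,a)$ is continuous. These are Borel sets. By Lemma \ref{dilate}, (\ref{detect}) and dominated convergence,
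\begin{align}\label{step1}
\int_{Z(v)}\xi(v,x)\,d\nu''(\xi)=0\qquad\text{for all admissible }(v,x).
\end{align}

Next we vary $x$. Fix an admissible $(v,x)$ and let $b=\|v\|^p/x^p$ as before. For $a\in F\cap(0,1]$, put
\begin{align*}
\rho(a)=\left(1+\frac{1-a^p}{b}\right)^{1/p}\in F.
\end{align*}
The point $(\rho(a)v,ax)$ has the same norm as $(v,x)$, and $Z(\rho(a)v)=Z(v)$. So (\ref{step1}) gives
\begin{align*}
\int_{Z(v)}\xi(\rho(a)v,0)\,\xi(0,ax)\,d\nu''(\xi)=0.
\end{align*}
For $\xi\in Z(v)$ we have $\xi(\rho(a)v,0)\to\xi(v,0)$ as $a\to1$. Replacing $\rho(a)$ by $1$ therefore changes the integral by an amount that tends to $0$ as $a\to1$. Average over $a\in I_{L,J}$ and use (\ref{detect}) again. We obtain
\begin{align}\label{step2}
\int_{Z(v)\cap Z_0}\xi(v,x)\,d\nu''(\xi)=0\qquad\text{for all admissible }(v,x).
\end{align}

Lastly we vary the direction. Let $u\in X$ with $\|u\|\in D$. Replacing $u$ by $-u$ conjugates the integral in (\ref{goal}), so we may suppose that the last coordinate of $u$ is non-negative. There are admissible points $u_i=(v_i,x_i)$ tending to $u$ such that any $d$ of the $v_i$ are linearly independent. To find them, choose points of $\Q^d\times\Q_{>0}$ tending to $u$, avoiding finitely many proper subspaces at each step. Then rescale them so that their norms lie in $D\cap F$ and tend to $\|u\|$.

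A character that lies in $Z_0$ and in $d$ of the sets $Z(v_i)$ is continuous along each vector of a basis of $F^{d+1}$. The coordinates with respect to this basis are continuous functions, so the character is continuous. Conversely, a continuous character lies in all of these sets. Hence the functions $\mathbf 1_{Z(v_i)\cap Z_0}(\xi)\,\xi(u_i)$ converge pointwise, to $\xi(u)$ on $\mathcal C$ and to $0$ elsewhere. Dominated convergence in (\ref{step2}) gives (\ref{goal}) for $\nu''$. This proves Theorem \ref{removal}, and with it Theorem \ref{transfer}.

\section{Proof of Theorem \ref{growth}}\label{proof-growth}

It remains to bound the density of measurable sets. The Euclidean case of the following lemma, and the idea of looking at the set from far away, are due to Bukh \cite{Buk08}. We include a proof for $\ell_p^n$.

\begin{lemma}[Widely separated distances]\label{product}
Let $X=\ell_p^n$ with $1<p<\infty$ and $n\geq2$, and let $D$ be finite. Then
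\begin{align*}
\limsup_{t\to\infty}m(X,D\cup\{t\})\leq m(X,D)\,m(X,\{1\}).
\end{align*}
\end{lemma}
\begin{proof}
Suppose that $t_j\to\infty$ and $m(X,D\cup\{t_j\})>\beta$ for all $j$. Fix a cube $Q$ of side $L$. After scaling by $1/t_j$ and translating, we find measurable sets $B_j\subseteq Q$ that avoid $\{1\}\cup t_j^{-1}D$ and have $\vol(B_j)\geq\beta L^n$. Pass to a subsequence along which $\mathbf 1_{B_j}$ converges weakly in $L^2(Q)$ to a function $f$. Then $\int f\geq\beta L^n$. By (\ref{cube}), the part of $B_j$ in any cube of side $L'$ has measure at most $m(X,D)(L'+L_0/t_j)^n$. Hence $0\leq f\leq m(X,D)$ almost everywhere.

Away from the coordinate hyperplanes, the unit sphere of $X$ is smooth and has non-zero Gaussian curvature, because the Hessian of $\sum|x_i|^p$ is positive definite there. Let $\sigma$ be surface measure multiplied by a non-negative smooth function with compact support in this region. Then $\widehat\sigma$ tends to zero at infinity \cite[Chapter VIII, Section 3]{Ste93}. The Fourier transforms of the $\mathbf 1_{B_j}$ are bounded in $L^2$ and in $L^\infty$, and converge pointwise to $\widehat f$. So by Plancherel's theorem,
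\begin{align*}
\iint f(x)f(x+u)\,dx\,d\sigma(u)=\lim_{j\to\infty}\iint\mathbf 1_{B_j}(x)\mathbf 1_{B_j}(x+u)\,dx\,d\sigma(u)=0.
\end{align*}
The function $u\mapsto\int f(x)f(x+u)\,dx$ is continuous and non-negative. As $\sigma$ was arbitrary, it vanishes on the whole unit sphere. By Lemma \ref{null}, the set $\{f>0\}$ agrees up to a null set with a $\{1\}$-avoiding subset of $Q$. A second use of (\ref{cube}) gives
\begin{align*}
\beta L^n\leq\int f\leq m(X,D)\,m(X,\{1\})\,(L+L_1)^n,
\end{align*}
where $L_1$ depends only on $X$. Let $L\to\infty$.
\end{proof}

Now let $n\geq3$ and $X=\ell_p^{n-1}$. Given $\eps>0$, repeated use of Lemma \ref{product} produces a set $D$ of $k$ distances with $m(X,D)\leq m(X,\{1\})^k+\eps$. By Theorem \ref{transfer} and (\ref{trivial}),
\begin{align*}
\chi(\ell_p^n,D)^{-1}\leq\alpha(\ell_p^n,D)\leq m(X,D)\leq\alpha(X,\{1\})^k+\eps.
\end{align*}
Letting $\eps\to0$ proves the first inequality of Theorem \ref{growth}. Every normed plane contains an equilateral triangle, by the intermediate value theorem, so $\alpha(X,\{1\})\leq1/3$.

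Frankl and Wilson \cite{FW81} constructed subsets of $\{0,1\}^n$ in which any subset avoiding a suitable Hamming distance has relative size at most $((1+\sqrt2)/2-o(1))^{-n}$. On $\{0,1\}^n$ the $p$-th power of the $\ell_p$ distance is the Hamming distance. Hence $\alpha(X,\{1\})\leq(1.207-o(1))^{-n}$, uniformly in $p$. This bound for large $n$, the bound $1/3$ for small $n$, and (\ref{upper}) together give $\log\overline\chi(\ell_p^n,k)\asymp nk$. The proof of Theorem \ref{growth} is complete.

\medskip
\noindent\textbf{Proof of Corollary \ref{large}.}
We may take $n=3$. Suppose that $K$ colours are used. The discrete abelian group $\R^3$ has an invariant mean, and some colour class $A$ has mean at least $1/K$. Every finite set $V$ then has a translate containing at least $|V|/K$ points of $A$. Let $D$ be the set of positive distances that do not occur in $A$. We have shown that $\alpha(\ell_p^3,D)\geq1/K$, so $m(\ell_p^2,D)\geq1/K$ by Theorem \ref{transfer}.

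If $D$ were unbounded, Lemma \ref{product} would give finite subsets $D'\subseteq D$ with $m(\ell_p^2,D')$ arbitrarily small. So $D$ is bounded. It is also bounded away from zero, since by Steinhaus's theorem the difference set of a set of positive measure contains a neighbourhood of the origin.\par
\noindent\textbf{Q.E.D.}

\section{Rational exponents}\label{rational}

In this section $p=a/b$, where $a>b\geq1$ are integers, and we prove Theorem \ref{odd}. We stretch the two axes by independent random factors $s^{1/p}$ and $t^{1/p}$. Certain fixed rational vectors then have odd length for a set of pairs $(s,t)$ that is sparse but well distributed, and so they behave as if they were forbidden. The proof ends, like that of Davies \cite{Dav24}, with a spectral bound of Hoffman's type.

We start with the vectors. Write $\ord$ for the $2$-adic valuation and $\Z_2$ for the $2$-adic integers.

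\begin{lemma}[Vectors with odd relations]\label{vectors}
For each $k\geq2$ there are an odd positive integer $g_k$ and an element $\mu_k\in\Z_2$ with
\begin{align*}
g_k^a-1=\mu_k^a,\qquad\ord\mu_k=k,
\end{align*}
such that no character of $\Q^2$ takes the value $-1$ at three of the vectors $u_k=2^{-kb}(g_k^b,1)$.
\end{lemma}
\begin{proof}
For a positive integer $r$, the map $x\mapsto x^r$ sends $1+4\Z_2$ onto $1+4r\Z_2$, and on this set $\ord(x^r-1)=\ord(x-1)+\ord r$. Since $ka\geq2+\ord a$, we can write $1+2^{ka}=\gamma^a$ with $\gamma\in1+4\Z_2$. Take a positive integer $g_k\equiv1\pmod4$ so close to $\gamma$ that $2^{-ka}(g_k^a-1)\in1+4a\Z_2$. This number is the $a$-th power of a unit, which provides $\mu_k$.

We have $\ord(g_k^b-1)=ka+\kappa$, where $\kappa=\ord b-\ord a$. So for $k<l$,
\begin{align*}
\ord\det(u_k,u_l)=k(a-b)-lb+\kappa.
\end{align*}
Let $k<l<n$ and write $u_l=xu_k+yu_n$ with $x,y\in\Q$. Cramer's rule gives $\ord x=(l-k)(a-b)>0$ and $\ord y=(n-l)b>0$. Thus an odd multiple of $u_l$ lies in $2\Z u_k+2\Z u_n$. A character equal to $-1$ at all three vectors would be both $-1$ and $1$ at that multiple.
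\end{proof}

We use Weyl's inequality in the following form \cite[Lemma 4.4]{GT12}. For each $\eps>0$ there is a constant $B=B(a,\eps)$ with this property: if $f$ is a real polynomial of degree at most $a$, with coefficient $\beta$ in degree $a$, and $|\sum_{i=1}^Ie(f(i))|\geq\eps I$, then
\begin{align}\label{weyl}
\|q'\beta\|_{\R/\Z}\leq BI^{-a}\qquad\text{for some integer }1\leq q'\leq B.
\end{align}
The next lemma is a version of the $W$-trick of Green \cite{Gre05}; see \cite{Cho18} for its use with higher powers.

\begin{lemma}[Uniformity of polynomial values]\label{uniform}
There is a function $\eps_a(w)$, tending to $0$ as $w\to\infty$, with the following property. Let $R(x)=R_0+R_1x+\dots+R_ax^a\in\Z[x]$, with $R_1,\dots,R_a$ positive. Suppose that every prime up to $w$ divides $R_2,\dots,R_a$ but not $R_1$, and that $R_a$ has no other prime factor. Put $\Lambda(n)=R'(i)$ if $n=R(i)$ for an integer $i\geq0$, and $\Lambda(n)=0$ otherwise. Then
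\begin{align*}
\limsup_{L\to\infty}\ \sup_{\theta\in[0,1]}\frac1L\left|\sum_{n=1}^L(\Lambda(n)-1)e(\theta n)\right|\leq\eps_a(w).
\end{align*}
\end{lemma}
\begin{proof}
For a reduced fraction $r/q$, put $S(r/q)=\E_{i\bmod q}\,e(rR(i)/q)$. Let $\eps_a(w)$ be the supremum of $|S(r/q)|$ over all $q>1$ and all $R$ as in the statement. If a prime $\ell\leq w$ divides $q$, then $R(i+q/\ell)\equiv R(i)+R_1q/\ell\pmod q$, so $S(r/q)=0$. For any other $q>1$, we have $q>w$ and $\gcd(q,R_a)=1$. If also $|S(r/q)|\geq\eps$, then (\ref{weyl}), with $I$ a large multiple of $q$, forces $q\mid q'$ and hence $w<B(a,\eps)$. Thus $\eps_a(w)\to0$.

Now fix $R$, and take a sequence of pairs $(L,\theta)$ along which the upper limit is attained. After passing to a subsequence, we are in one of two cases.

In the first case, $\theta=r/q+\beta$ with $r/q$ a fixed reduced fraction and $\beta=O(1/L)$. On the relevant range, the function $R'(x)e(\beta R(x))$ has size and total variation $O(L^{1-1/a})$. Splitting $i$ into classes modulo $q$ and comparing with an integral gives
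\begin{align*}
\sum_{n=1}^L\Lambda(n)e(\theta n)=S(r/q)\int_0^Le(\beta y)\,dy+o(L).
\end{align*}
The same formula holds for $\sum_{n\leq L}e(\theta n)$, with $\mathbf 1_{q=1}$ in place of $S(r/q)$. The two sums therefore differ by at most $(\eps_a(w)+o(1))L$.

In the second case, $L\|q\theta\|_{\R/\Z}\to\infty$ for every $q\geq1$. Then $\sum_{n\leq L}e(\theta n)=o(L)$. By (\ref{weyl}) we have $\sum_{i\leq I}e(\theta R(i))=o(L^{1/a})$, uniformly for $I=O(L^{1/a})$. Partial summation gives $\sum_{n\leq L}\Lambda(n)e(\theta n)=o(L)$.
\end{proof}

\begin{lemma}[Reduction to the rational plane]\label{reduction}
Let $D$ be the set of odd positive integers. There is a stationary $1$-colouring of $\Q^2$, of density at least $\alpha(\ell_p^2,D)$, whose correlation function vanishes at $ju_k$ for all $j\in D$ and all $k\geq2$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{correspondence} to the group of points of $\ell_p^2$ with algebraic coordinates. Let $P$ be the resulting $1$-colouring and $\phi$ its correlation function. For $w\geq2$, write $M=w!=M_0M_1$, where $M_0$ is a power of $2$ and $M_1$ is odd. Choose $t_0\in[0,M)$ with $t_0\equiv-1\pmod{M_0}$ and $t_0\equiv0\pmod{M_1}$. Pull $P$ back to $\Q^2$ along $(x,y)\mapsto(xs^{1/p},yt^{1/p})$, where
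\begin{align*}
s=1+Ms',\qquad t=t_0+Mt'.
\end{align*}
Average over $s',t'\in\{1,\dots,N\}$ and apply $\Lim_w\Lim_N$. We claim that this colouring has the required property. Fix $j$ and $k$, write $g=g_k$, and put
\begin{align*}
z(s',t')=j2^{-kb}\bigl(g^bs^{1/p},t^{1/p}\bigr).
\end{align*}
It is enough to show that, for all large $w$,
\begin{align}\label{claim}
\limsup_{N\to\infty}\ \E_{s',t'\leq N}\,\phi(z(s',t'))\leq(g^a+1)\eps_a(w).
\end{align}

Let $d=2^kg$. Choose a positive integer $y$ with $y\equiv\mu_k/d\pmod{M_0}$ and $2^ky\equiv1\pmod{M_1}$. Then $y$ is coprime to $M$, and $(dy)^a\equiv g^a+t_0$ modulo both $M_0$ and $M_1$. Put
\begin{align*}
W=\frac{M}{ad^{a-1}},\qquad R(x)=\frac{(dy+Wx)^a-g^a-t_0}{M}.
\end{align*}
For large $w$, the number $W^2/M=M/(ad^{a-1})^2$ is an integer divisible by $2^{k+1}$ and by every prime up to $w$. It divides $W$ and the coefficients $R_2,\dots,R_a$. Moreover $R_1=y^{a-1}$ and $R_a=W^a/M$. So Lemma \ref{uniform} applies to $R$.

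If $g^as'+t'=R(i)$ with $i\geq0$, then $g^as+t=(dy+Wi)^a$. In that case
\begin{align*}
\|z(s',t')\|=j\left(\frac{dy+Wi}{2^k}\right)^b
\end{align*}
is an odd integer, and $\phi(z(s',t'))=0$. It follows that
\begin{align}\label{insert}
\sum_{s',t'\leq N}\phi(z(s',t'))=\sum_{s',t'\leq N}\phi(z(s',t'))\bigl(1-\Lambda(g^as'+t')\bigr).
\end{align}
For each character $\xi$ we can write $\xi(z(s',t'))=f_1(s')f_2(t')$, with $|f_1|=|f_2|=1$. Take $L=(g^a+1)N$. By orthogonality, the Cauchy--Schwarz inequality and Parseval's identity,
\begin{align*}
\left|\sum_{s',t'\leq N}f_1(s')f_2(t')\bigl(1-\Lambda(g^as'+t')\bigr)\right|\leq N\sup_{\theta}\left|\sum_{n=1}^L(\Lambda(n)-1)e(\theta n)\right|.
\end{align*}
Integrate this against the spectral measure of $P$, and use (\ref{insert}) and Lemma \ref{uniform}. This proves (\ref{claim}).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{odd}.}
Let $\delta$, $\phi$ and $\nu$ be the density, correlation function and spectral measure of the colouring in Lemma \ref{reduction}. Since there is only one colour, $\phi-\delta^2$ is a covariance function and so is positive definite. Hence $\nu$ gives mass at least $\delta^2$ to the trivial character. Average the identity $\phi(ju_k)=0$ over $j=1,3,\dots,2J-1$ and let $J\to\infty$. This gives
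\begin{align*}
\nu\{\xi:\xi(u_k)=-1\}=\nu\{\xi:\xi(u_k)=1\}\geq\delta^2\qquad(k\geq2).
\end{align*}
By Lemma \ref{vectors}, the sum of the left-hand sides over all $k$ is at most $2$. Therefore $\delta=0$, and so $\alpha(\ell_p^2,D)=0$. The statement about colourings follows from (\ref{trivial}).\par
\noindent\textbf{Q.E.D.}

\end{document}
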